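\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\sym}[1]{\Big\langle #1\Big\rangle}

\title[Sobolev inequalities of every order for curl-free fields]{The symmetry threshold in Sobolev inequalities of every order for curl-free fields via conformal variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curl-free field, Sobolev inequality, uncertainty principle, sharp constant, symmetry breaking, second variation}

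\begin{document}
\begin{abstract}
We determine the symmetry of the extremals of $\|\nabla u\|_q\le C\|\nabla^m u\|_2$ on $\R^N$ for every admissible order $m\ge2$ and every $N\ge18$. If $N>2m$, all extremals are radial. If $N=2m$, they are the M\"obius images of the radial extremals. If $N=2m-1$, none is radial. In the first two cases the sharp constant is that of a one-dimensional problem with constant coefficients. For real orders $s$, symmetry holds when $N\ge18$ and $s\le\frac N2-\frac{10}N$, and it fails when $N\ge3$ and $s>\frac N2$. We also treat the corresponding Gagliardo--Nirenberg inequalities, including the translation invariant counterpart of the second-order hydrogen uncertainty principle for $N\ge11$. The proofs use no rearrangement.
\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge3$ and $1<s<\frac N2+1$, and write $[u]_s=\|(-\Delta)^{s/2}u\|_2$. For $0<\theta\le1$, consider
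\begin{equation}\label{eq:def}
\cS_{N,s,\theta}:=\inf_{\nabla u\ne0}\frac{[u]_s^{2\theta}\,\|\nabla u\|_2^{2-2\theta}}{\|\nabla u\|_q^2},\qquad \frac1q=\frac12-\frac{\theta(s-1)}N .
\end{equation}
Here $u$ is real, $\nabla u\in\dot H^{s-1}(\R^N)$, and $\nabla u\in L^2$ if $\theta<1$. These are the sharp Sobolev ($\theta=1$) and Gagliardo--Nirenberg ($\theta<1$) constants for curl-free fields. Throughout, \emph{radial} means radial about some point.

The effect of the curl-free constraint on sharp constants has been studied mostly for quadratic inequalities. For the hydrogen uncertainty principle
\begin{equation}\label{eq:hyd}
\|\Delta u\|_2\|\nabla u\|_2\ge \mathcal H_N\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx,
\end{equation}
radial functions are optimal when $N\ge5$ by Cazacu, Flynn and Lam \cite{CFL}, and when $N=4$ by Huang and Ye \cite{HY1}. Chen and Tang \cite{CT} showed that they are not optimal when $N=2,3$, and Huang and Ye \cite{HY2} then identified $\mathcal H_2$ and $\mathcal H_3$. Weighted versions are treated in \cite{DN}. In these problems spherical harmonics diagonalize both sides. This tool is lost once the Coulomb potential is replaced by an arbitrary potential of given $L^N$ norm, which is the case $s=2$, $\theta=\frac12$ of \eqref{eq:def}.

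The classical rearrangement methods do not replace it. They give the sharp scalar Sobolev inequality of every order \cite{Lieb}, and they handle gradient terms that can be integrated by parts \cite{FGWW}. However, Talenti's theorem \cite{Tal} compares gradients in $L^q$ for $q\le2$, whereas $q>2$ in \eqref{eq:def}. We know of no published symmetry result for \eqref{eq:def} of general order.

Our approach is to show that a nonradial extremal would be unstable. We deform it by the conformal vector fields of concentric spheres and sum the second variations. This averaging is due to Lawson and Simons \cite{LS}; see also Xin \cite{Xin}. The deformations are made admissible by a choice of center, as in Hersch \cite{Her} and Frank--Lieb \cite{FL}. The difficulty in \eqref{eq:def} is that the nonlinear term contains a derivative, so it contributes an error of the wrong sign and of the same order as the gain. We add a nonlocal correction which greatly increases the gain and only changes the coefficient of the error from $N-3$ to $N+1$. We then split the error according to frequency. This is precise enough to reach the true threshold for integer orders.

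\begin{theorem}\label{thm:main}
Let $N\ge18$ and $\theta=1$, and let $s=m$ be an integer with $2\le m<\frac N2+1$, so that $q=\frac{2N}{N-2m+2}$. The infimum \eqref{eq:def} is attained, and the following holds.
\begin{enumerate}
\item[(a)] If $N>2m$, every extremal is radial.
\item[(b)] If $N=2m$, the extremals are exactly the compositions of radial extremals with M\"obius transformations. Not all of them are radial.
\item[(c)] If $N=2m-1$, no extremal is radial.
\end{enumerate}
In particular, for $N\ge2m$,
\begin{equation}\label{eq:1d}
\cS_{N,m,1}=|\Sp^{N-1}|^{\frac{2(m-1)}N}\inf_{\substack{v\in H^{m-1}(\R)\\ \|v\|_q=1}}\int_\R v\prod_{j=1}^{m-1}\Big[-\frac{d^2}{dt^2}+\Big(\frac N2-m+2j\Big)^2\Big]v\,dt .
\end{equation}
\end{theorem}

The method also applies to real orders and to $\theta<1$.

\begin{theorem}\label{thm:real}
The infimum \eqref{eq:def} is always attained.
\begin{enumerate}
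\item[(i)] Every extremal is radial if $N\ge4$ and
\begin{equation}\label{eq:cond}
s(N-1-2s)\ge(N-3)(q-1)^{1/\theta}.
\end{equation}
This holds for all $\theta\in(0,1]$ if $(N-2s)(N-2s-1)\ge4N-6$, for instance if $s=2$ and $N\ge11$.
\item[(ii)] If $\theta=1$, $N\ge18$ and $s\le\frac N2-\frac{10}N$, every extremal is radial.
\item[(iii)] If $\theta=1$, $N\ge3$ and $s>\frac N2$, no extremal is radial.
\end{enumerate}
\end{theorem}

The bounds $N\ge18$ and $N\ge11$ come from our estimates, and we do not expect them to be optimal. We leave open the complete classification in lower dimensions, the remaining non-integer orders in $(\frac N2-\frac{10}N,\frac N2]$, and the uniqueness of the minimizer in \eqref{eq:1d}.

Section~2 computes the averaged second variation. Sections~3, 4 and 5 deal with $s<\frac N2$, $s=\frac N2$ and $s>\frac N2$ respectively. Two elementary estimates are postponed to the appendix.

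\section{The averaged second variation}
Put $\sigma=s-1$ and $h=\frac N2-s$. Let $\cD^s$ be the Hilbert space of functions $u$, modulo constants, with $\nabla u\in\dot H^\sigma$. The set $C_c^\infty(\R^N\setminus\{0\})$ is dense in it. Indeed, if $u$ is orthogonal to this set, then $|\eta|^{2s}\hat u(\eta)$ is a polynomial $P$ with $|\eta|^{-s}P\in L^2$, so $P=0$.

Let $\mu=1$ if $\theta<1$ and $\mu=0$ if $\theta=1$, and define
\[
E(u)=[u]_s^2+\mu\|\nabla u\|_2^2,\qquad S=\inf_u\frac{E(u)}{\|\nabla u\|_q^2},\qquad S_0=\inf_f\frac{[f]_\sigma^2+\mu\|f\|_2^2}{\|f\|_q^2}.
\]
Optimizing over dilations shows that $S$ is a fixed multiple of $\cS_{N,s,\theta}$, and that the two problems have the same minimizers up to dilation.

Both $S$ and $S_0$ are attained, by the standard argument. After translations, and dilations if $\theta=1$, a minimizing sequence has a nonzero weak limit; see \cite{Ger} for $\theta=1$ and \cite{BFV} for $\theta<1$. By Rellich's theorem, a subsequence of $\nabla u_j$, respectively $f_j$, converges almost everywhere. The Brezis--Lieb lemma \cite{BL} and the strict subadditivity of $t^{2/q}$ then show that the limit is a minimizer.

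From now on $u$ is a minimizer normalized by $\|\nabla u\|_q^{q-2}=S$. Set
\[
V=|\nabla u|^{q-2},\qquad B(p)=|p|^{q-2}\mathrm{Id}+(q-2)|p|^{q-4}p\otimes p,\qquad Q(\varphi)=E(\varphi)-\int B(\nabla u)\nabla\varphi\cdot\nabla\varphi .
\]
Then $\|V\|_{q/(q-2)}=S$, and minimality gives
\begin{equation}\label{eq:EL}
E(u,\varphi)=\int V\nabla u\cdot\nabla\varphi,\qquad Q(\varphi)\ge0\quad\text{whenever }E(u,\varphi)=0 .
\end{equation}
Quadratic expressions in vector-valued functions are summed over the components. We write $x=r\omega$, denote by $D$ the gradient on $\Sp^{N-1}$, and put
\[
W=r^{-1}Du,\qquad Ju=\omega\wedge Du=(x_i\partial_ju-x_j\partial_iu)_{i<j}.
\]
Thus $W$ is the tangential part of $\nabla u$, and we want to prove that $W=0$ for a suitable origin.

\begin{lemma}\label{lem:zero}
We have $E(Ju)<\infty$ and $Q(Ju)=0$.
\end{lemma}
\begin{proof}
Let $A_t$ be the rotation by the angle $t$ in a coordinate plane, and $\zeta_t=u\circ A_t-u$. By \eqref{eq:EL},
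\begin{equation}\label{eq:diff}
E(\zeta_t,\varphi)=\int B_t\nabla\zeta_t\cdot\nabla\varphi,\qquad B_t=\int_0^1B(\nabla u+\tau\nabla\zeta_t)\,d\tau,
\end{equation}
and $B_t\to B(\nabla u)$ in $L^{q/(q-2)}$ as $t\to0$. Suppose that $E(\zeta_t)/t^2\to\infty$ along a sequence, and put $\varphi_t=E(\zeta_t)^{-1/2}\zeta_t$. Since $\nabla\zeta_t/t$ converges in distributions, $\nabla\varphi_t\to0$ in distributions. It is bounded in $\dot H^\sigma\cap L^q$, so it tends to zero in $L^2_{\rm loc}$. Hence $1=\int B_t\nabla\varphi_t\cdot\nabla\varphi_t\to0$, which is absurd. Therefore $\zeta_t/t$ is bounded and converges weakly to a component of $Ju$. Passing to the limit in \eqref{eq:diff} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:scalar}
We have $S\le(q-1)S_0$. Moreover, for all vector-valued $Z$ and $\Psi$,
\begin{equation}\label{eq:V}
\int V|Z|^2\le(q-1)^{1/\theta}[Z]_\sigma^2+\mu\|Z\|_2^2,\qquad \int V|\nabla\Psi|^2\le E(\Psi).
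\end{equation}
\end{lemma}
\begin{proof}
Let $f$ attain $S_0$, with $\|f\|_q^{q-2}=S_0$. The previous proof, applied to the translates of $f$, gives
\[
E(f)=[\nabla f]_\sigma^2+\mu\|\nabla f\|_2^2=(q-1)\int|f|^{q-2}|\nabla f|^2\le(q-1)S_0\|\nabla f\|_q^2 .
\]
So $S\le(q-1)S_0$. By scaling, $\kappa^\theta S_0\|g\|_q^2\le\kappa[g]_\sigma^2+\mu\|g\|_2^2$ for all $\kappa>0$. Now apply H\"older's inequality $\int V|g|^2\le S\|g\|_q^2$ to $g=Z_i$ and to $g=\nabla\Psi_i$.
\end{proof}

The components of $Du$ are the derivatives of $u$ along the conformal fields $D\omega_i$. The next estimate allows an arbitrary correction in the direction $\omega$.

\begin{proposition}\label{prop:avg}
Let $z=Du+\psi\omega$, where $\nabla\psi$ and $\psi/r$ belong to $L^q$, and assume $E(z)<\infty$. Then
\begin{equation}\label{eq:avg}
Q(z)\le E(z)-E(Ju)+(N+1)\int V|W|^2 .
\end{equation}
If $\psi=0$, the factor $N+1$ can be replaced by $N-3$. Furthermore,
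\begin{equation}\label{eq:m}
E(u,z)=\int\Big(\frac{N-1}q|\nabla u|^q-V|W|^2+V\nabla u\cdot\nabla\psi\Big)\omega+\int V\frac\psi rW .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:zero}, the angular derivatives of $\nabla u$ lie in $L^q$, and so those of $V\nabla u$ lie in $L^{q'}$. This justifies the integrations by parts below. Differentiating in $r$, and along a vector $e$ tangent to the unit sphere, we find
\begin{align*}
\partial_rz&=Du_r+\psi_r\omega,& \partial_ez&=D^2u\,e+\psi e+\big((D\psi-Du)\cdot e\big)\omega,\\
\partial_rJu&=\omega\wedge Du_r,& \partial_eJu&=e\wedge Du+\omega\wedge D^2u\,e,
\end{align*}
where $D^2u$ is the spherical Hessian. Consequently
\begin{equation}\label{eq:pt1}
|\nabla z|^2-|\nabla Ju|^2=\psi_r^2+\frac{2\psi\Delta_{\Sp}u+(N-1)\psi^2+|D\psi-Du|^2-(N-2)|Du|^2}{r^2},
\end{equation}
and
\begin{equation}\label{eq:pt2}
\begin{aligned}
(\nabla u\cdot\nabla)z&=\tfrac12D|\nabla u|^2+\frac\psi rW+\big(\nabla u\cdot\nabla\psi-|W|^2\big)\omega,\\
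(\nabla u\cdot\nabla)Ju&=\tfrac12\,\omega\wedge D|\nabla u|^2 .
\end{aligned}
\end{equation}
The squared lengths of these two quantities differ by at least $r^{-2}\psi\,Du\cdot D|\nabla u|^2$. Since $(q-2)|\nabla u|^{q-4}D|\nabla u|^2=2DV$ where $\nabla u\neq0$, we obtain
\begin{align*}
\int B(\nabla u)\nabla z\cdot\nabla z&-\int B(\nabla u)\nabla Ju\cdot\nabla Ju\\
&\ge\int r^{-2}\Big(2\psi\operatorname{div}_{\Sp}(VDu)+V|D\psi-Du|^2-(N-2)V|Du|^2\Big)\\
&=\int V\Big(\big|r^{-1}D\psi-2W\big|^2-(N+1)|W|^2\Big).
\end{align*}
As $Q(Ju)=0$, this gives both versions of \eqref{eq:avg}. Formula \eqref{eq:m} follows from \eqref{eq:EL}, \eqref{eq:pt2} and $\int_{\Sp^{N-1}}Dg=(N-1)\int_{\Sp^{N-1}}g\,\omega$.
\end{proof}

We shall take $\psi=Cu$. Either $C=0$, or $\theta=1$ and $C$ is a bounded nonnegative operator on $\cD^s$ whose values have zero spherical means. Poincar\'e's inequality on spheres then gives $\|\psi/r\|_q\le c\|\nabla\psi\|_q\le c'[u]_s$. Let $\mm(u)\in\R^N$ be the right-hand side of \eqref{eq:m}. It is continuous in $u$, and by \eqref{eq:EL},
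\begin{equation}\label{eq:stable}
\mm(u)=0\quad\Longrightarrow\quad Q(z)\ge0 .
\end{equation}

\begin{lemma}\label{lem:center}
Let $v=u(\cdot+y)$, and let $V_v,W_v$ be associated with $v$. As $|y|\to\infty$,
\begin{equation}\label{eq:far}
-\frac y{|y|}\cdot\mm(v)=\frac{N-1}qE(u)-\int V_v|W_v|^2+E(v,Cv)+o(1),
\end{equation}
uniformly for $u$ in a compact set of normalized minimizers. If $q<N-1$, then $\mm$ vanishes on some translate of $u$.
\end{lemma}
\begin{proof}
In the scalar product of \eqref{eq:m} with $-y/|y|$, replace $-y/|y|$ by $\omega$ under the integrals. This gives the three main terms in \eqref{eq:far}. The error is at most a constant times $\big\|(\omega+y/|y|)|\nabla v|^{q-1}\big\|_{q'}$. It tends to zero uniformly on compact sets, because $\omega+y/|y|\to0$ on every ball of fixed radius centered at $-y$.

We have $\int V_v|W_v|^2\le E(u)$ and $E(v,Cv)\ge0$. Hence, if $q<N-1$, then $y\cdot\mm(v)<0$ on a large sphere, and Brouwer's theorem gives a zero.
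\end{proof}

\section{Below the conformal order}
In view of \eqref{eq:stable}, it remains to show that $Q(z)<0$ unless $W=0$. We diagonalize the energies of the test fields (Section 3.1) and estimate the one non-rational factor that appears (Section 3.2). The choice $\psi=0$ then handles moderate orders (Section 3.3), and the optimal $\psi$ handles high orders (Section 3.4). We assume $s\le\frac N2$, since the endpoint is needed in Section~4.

\subsection{Two angular channels}
Let $Y$ run over an orthonormal basis of spherical harmonics, and let $\ell$ be the degree of $Y$. For $t>0$ and $f=r^{t-N/2}\sum_Yw_Y(\log r)Y$ in $C_c^\infty(\R^N\setminus\{0\})$, the Mellin transform gives (see \cite{Yaf})
\begin{equation}\label{eq:mellin}
[f]_t^2=\sum_Y\int_\R\Theta_{t,\ell}(\xi)|\hat w_Y(\xi)|^2d\xi,\qquad
\Theta_{t,\ell}(\xi)=4^t\left|\frac{\Gamma\big(\frac12(\ell+\frac N2+t+i\xi)\big)}{\Gamma\big(\frac12(\ell+\frac N2-t+i\xi)\big)}\right|^2 .
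\end{equation}
For $t\le\frac N2$ this extends by density. Every element of the completion has such an expansion with square integrable coefficients, apart from its radial part when $t=\frac N2$. Conversely, every such expansion with finite right-hand side belongs to the completion.

Let $w_Y$, $\ell\ge1$, be the coefficients of $u$ for $t=s$. A \emph{multiplier} multiplies $\hat w_Y$ by a function of $(\ell,\xi)$ and discards the radial part. We use the notation
\[
a=\frac N2-1,\quad \nu=\ell+a,\quad \lambda=\nu^2-a^2,\quad X=\lambda+\xi^2,\quad P_t^\pm=(\nu\pm t)^2+\xi^2,
\]
\[
\langle F\rangle=\sum_{Y:\,\ell\ge1}\int_\R F(\ell,\xi)\,\lambda\,\Theta_{s,\ell}|\hat w_Y|^2d\xi,\qquad \cR_\ell=\frac{\Theta_{s,\ell}}{\Theta_{\sigma,\ell}} .
\]
Thus $[Ju]_s^2=\langle1\rangle<\infty$. If $W\ne0$, then $\langle F\rangle>0$ for every positive $F$.

\begin{lemma}\label{lem:channels}
Let $C_t$ be the multiplier $2t\lambda/(X+(a+t)^2)$, which takes values in $[0,2t]$. Then
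\begin{align}
[Du]_s^2&=\sym{\frac{X+(a-s)^2}{\cR_\ell}},& [Du+(C_su)\omega]_s^2&=\sym{\frac{P_s^+P_s^-}{\cR_\ell\,(X+(a+s)^2)}},\label{eq:ch1}\\
[W]_\sigma^2&=\sym{\frac{X+(a-\sigma)^2}{P_\sigma^+P_\sigma^-}},& [W+r^{-1}(C_\sigma u)\omega]_\sigma^2&=\sym{\frac1{X+(a+\sigma)^2}}.\label{eq:ch2}
\end{align}
\end{lemma}
\begin{proof}
Put $p_\pm=\frac12(1\mp a/\nu)$. As $Y$ varies, the fields
\[
e_-=\sqrt{p_-/\lambda}\,DY+\sqrt{p_+}\,Y\omega,\qquad e_+=\sqrt{p_+/\lambda}\,DY-\sqrt{p_-}\,Y\omega
\]
form an orthonormal system. On the unit sphere they are multiples of $\nabla(r^\ell Y)$ and $\nabla(r^{2-N-\ell}Y)$, so the components of $e_\pm$ are spherical harmonics of degree $\ell\pm1$. For $\ell=1$ these are the two channels used in \cite{HY2}. From $\Gamma(\zeta+1)=\zeta\Gamma(\zeta)$ we get, for $t\in\{s,\sigma\}$,
\begin{equation}\label{eq:shift}
\Theta_{t,\ell\pm1}=\gamma_tP_t^\pm\,\Theta_{s,\ell},\qquad \gamma_s=\frac1{\cR_\ell},\quad\gamma_\sigma=\frac1{P_\sigma^+P_\sigma^-}.
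\end{equation}
Hence, for a real multiplier $c$, we have $[r^{t-s}(Du+(cu)\omega)]_t^2=\langle\gamma_tF_t(c)\rangle$, where
\begin{align*}
F_t(c)&=P_t^-\big(\sqrt{p_-}+c\sqrt{p_+/\lambda}\big)^2+P_t^+\big(\sqrt{p_+}-c\sqrt{p_-/\lambda}\big)^2\\
&=X+(a-t)^2-4tc+\frac{X+(a+t)^2}\lambda\,c^2 .
\end{align*}
The minimum of $F_t$ is attained at $c=C_t$ and equals $P_t^+P_t^-/(X+(a+t)^2)$. Take $c=0$ and $c=C_t$.
\end{proof}

\subsection{A Riccati recursion}
Set
\[
b=a+s=N-1-h,\qquad M=X+b^2,\qquad M'=M-s-\tfrac12>0,\qquad \Pi=\sqrt{P_s^+P_s^-}.
\]
\begin{lemma}\label{lem:ratio}
For $\ell\ge1$ and $\xi\in\R$,
\begin{equation}\label{eq:ratio}
\cR_\ell>\nu^2+\xi^2-s\sigma>0\qquad\text{and}\qquad \cR_\ell\ge\frac{M'}M\,\Pi .
\end{equation}
\end{lemma}
\begin{proof}
Let $d_\ell=\nu^2+\xi^2-s\sigma$, which is positive because $\nu\ge s$. By \eqref{eq:shift} and a direct expansion,
\[
\cR_\ell\cR_{\ell+1}=P_\sigma^-P_s^+=d_\ell d_{\ell+1}+s\sigma(4\xi^2+1).
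\]
The last term does not depend on $\ell$. So, with $x_\ell=\cR_\ell/d_\ell$, the product $x_\ell x_{\ell+1}$ is strictly decreasing, that is, $x_\ell>x_{\ell+2}$. Stirling's formula gives $x_\ell\to1$, and therefore $x_\ell>1$. The second bound is proved in the appendix.
\end{proof}

\subsection{Uncorrected variations}
\begin{proof}[Proof of Theorem~\ref{thm:real}(i)]
Condition \eqref{eq:cond} forces $N-2s>1$, so $q<\frac{2N}3<N-1$. By Lemma~\ref{lem:center} with $C=0$, we may assume $\mm(u)=0$. Suppose that $W\ne0$. We have
\[
d_\ell-X-(a-s)^2=s(N-1-2s).
\]
By \eqref{eq:ch1} and \eqref{eq:ratio}, it follows that
\[
[Ju]_s^2-[Du]_s^2>s(N-1-2s)\langle1/d_\ell\rangle .
\]
Since $0<\sigma\le a$, the number $X+a^2-\sigma^2$ dominates both $d_\ell$ and $X+(a-\sigma)^2$. Its square is at most $P_\sigma^+P_\sigma^-$. Thus \eqref{eq:ch2} gives $[W]_\sigma^2\le\langle1/d_\ell\rangle$. Also $|\nabla Ju|^2-|\nabla Du|^2=(N-3)|W|^2$ by \eqref{eq:pt1}. Proposition~\ref{prop:avg}, \eqref{eq:V} and \eqref{eq:cond} now yield
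\[
Q(Du)<-s(N-1-2s)[W]_\sigma^2+(N-3)\int(V-\mu)|W|^2\le0,
\]
which contradicts \eqref{eq:stable}.

Finally, $\log(q-1)=2\operatorname{artanh}(2\theta\sigma/N)$ is convex in $\theta$ and vanishes at $0$. Hence $(q-1)^{1/\theta}\le\frac{N+2\sigma}{N-2\sigma}$, and the last assertion follows from
\[
s(N-1-2s)(N-2\sigma)-(N-3)(N+2\sigma)=\sigma\big[(N-2s)(N-2s-1)-4N+6\big].\qedhere
\]
\end{proof}

\subsection{Corrected variations}
In the rest of the paper $\theta=1$, so $q=N/(1+h)$ and $q-1=b/(1+h)$. We take $C=C_s$ and $z=Du+(C_su)\omega$.

To estimate $\int V|W|^2$ we write $W$ as a sum of two pieces, one for each inequality in \eqref{eq:V}. Note that
\begin{equation}\label{eq:Pi}
\Pi^2=G^2+4s^2\xi^2,\qquad G=\nu^2-s^2+\xi^2\ge\xi^2 .
\end{equation}
So $\tau=\xi^2/\Pi$ satisfies $0\le\tau\le\min\{1,|\xi|/2s\}$. Let $u_1$ and $u_2$ be the images of $u$ under the bounded multipliers
\[
\frac1{1+\tau}\qquad\text{and}\qquad\frac{\tau}{(1+\tau)(i\xi-h)} .
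\]
Since $r\partial_r$ acts as $i\xi-h$, the function $u_1+r\partial_ru_2$ is the nonradial part of $u$. Therefore $W$ is the tangential part of $Z+\partial_r\Psi$, where
\begin{equation}\label{eq:Z}
Z=r^{-1}\big(Du_1+(C_\sigma u_1)\omega\big),\qquad \Psi=Du_2+(C_su_2)\omega .
\end{equation}

\begin{proposition}\label{prop:high}
Let $L=2sb-s-\frac12$ and $L_*=\min\{L,\,2L-4s^2\}$. Assume that $\kappa>0$ satisfies
\begin{equation}\label{eq:crit}
\int V|Z|^2\le\kappa[Z]_\sigma^2\qquad\text{and}\qquad L_*>(N+1)\Big(1+\kappa\,\frac{b+1}{b-1}\Big).
\end{equation}
Then $Q(z)<0$ unless $W=0$.
\end{proposition}
\begin{proof}
We first bound the error in \eqref{eq:avg}. As $X\ge N-1\ge b$ and $a+\sigma=b-1$,
\begin{equation}\label{eq:bb}
X+(a+\sigma)^2\ge\frac{b+(b-1)^2}{b+b^2}\,M\ge\frac{b-1}{b+1}\,M .
\end{equation}
Lemma~\ref{lem:channels} applied to $u_1$ and $u_2$, together with \eqref{eq:ratio} and \eqref{eq:bb}, gives
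\[
[Z]_\sigma^2\le\frac{b+1}{b-1}\sym{\frac1{(1+\tau)^2M'}},\qquad
[\Psi]_s^2\le\sym{\frac{\tau^2\,\Pi}{(1+\tau)^2\xi^2M'}}=\sym{\frac\tau{(1+\tau)^2M'}}.
\]
Put $K=\kappa\frac{b+1}{b-1}$. Since $|W|^2\le(1+K^{-1})|Z|^2+(1+K)|\nabla\Psi|^2$, we deduce from \eqref{eq:crit} and \eqref{eq:V} that
\begin{equation}\label{eq:loss}
\int V|W|^2\le(1+K)\sym{\frac1{(1+\tau)M'}}.
\end{equation}

We turn to the gain. By \eqref{eq:Pi}, $(\Pi-G)(\Pi+\xi^2)\le4s^2\xi^2$, that is, $(\Pi-G)(1+\tau)\le4s^2\tau$. Moreover $M'=G+L$. Hence
\[
(M'-\Pi)(1+\tau)\ge L(1+\tau)-4s^2\tau\ge L_* .
\]
By \eqref{eq:ch1} and \eqref{eq:ratio},
\begin{equation}\label{eq:gain}
E(Ju)-E(z)\ge\sym{1-\frac\Pi{M'}}\ge L_*\sym{\frac1{(1+\tau)M'}}.
\end{equation}
In particular $E(z)<\infty$. Insert \eqref{eq:loss} and \eqref{eq:gain} into \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(ii) and Theorem~\ref{thm:main}(a)]
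If $h\ge\frac N4$, then
\[
(N-2s)(N-2s-1)\ge\tfrac14N(N-2)\ge4N-6,
\]
and Theorem~\ref{thm:real}(i) applies. Let $\frac{10}N\le h\le\frac N4$. Then $q<N-1$, so we may assume $\mm(u)=0$. By \eqref{eq:V}, the first condition in \eqref{eq:crit} holds with $\kappa=b/(1+h)$. The second one becomes
\begin{equation}\label{eq:num}
(1+h)L_*>(N+1)\Big(N+2+\frac2{b-1}\Big),
\end{equation}
which is checked in the appendix. Proposition~\ref{prop:high} and \eqref{eq:stable} give $W=0$.

For integer $m$ with $N>2m$ and $N\ge18$, the only case with $h<\frac{10}N$ is $N=19$, $m=9$. There $q<N-1$ and $(1+h)L_*=430.5$, while the right-hand side of \eqref{eq:num} is less than $424$. So the same proof applies.
\end{proof}

\section{The conformal order}
Let $N=2s\ge18$ be even, so that $h=0$, $q=N$ and $b=N-1$. The symbol in \eqref{eq:mellin} is even in $\xi$. Hence $[u]_s$ is invariant under inversion, and thus under all M\"obius transformations. So is $\|\nabla u\|_N$.

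Now \eqref{eq:crit} fails for $\kappa=q-1$. However, we may move the point at infinity as well as the origin. We use this freedom to impose $N$ more orthogonality conditions, which almost halve $\kappa$.

The operator $\cK=V^{1/2}(-\Delta)^{-\sigma}V^{1/2}$ is compact on $L^2(\R^N)$, and it depends continuously in norm on $V\in L^{N/2\sigma}$. Its kernel is positive on $\{V>0\}^2$. So its largest eigenvalue is simple, with a normalized eigenfunction $g$ that is positive on $\{V>0\}$ and depends continuously on $u$. The next lemma is the Krahn--Szeg\H o argument; compare Ammann and Humbert \cite{AH}.

\begin{lemma}\label{lem:second}
If $f\in\dot H^\sigma$ and $\int V^{1/2}gf=0$, then $\int Vf^2\le2^{-2\sigma/N}(q-1)[f]_\sigma^2$.
\end{lemma}
\begin{proof}
Let $\Lambda>0$ be the second eigenvalue of $\cK$, and $\phi=\phi_+-\phi_-$ a corresponding eigenfunction. It is orthogonal to $g$, so it changes sign. Positivity of the kernel, the dual Sobolev inequality and H\"older's inequality give
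\[
\Lambda\|\phi_\pm\|_2^2\le(\phi_\pm,\cK\phi_\pm)\le S_0^{-1}\big\|V1_{\{\pm\phi>0\}}\big\|_{N/2\sigma}\|\phi_\pm\|_2^2 .
\]
One of these two norms of $V$ is at most $2^{-2\sigma/N}S$. Thus $\Lambda\le2^{-2\sigma/N}(q-1)$ by Lemma~\ref{lem:scalar}. Finally $F=V^{1/2}f$ is orthogonal to $g$, and so
\[
\|F\|_2^2=\int V^{1/2}Ff\le(F,\cK F)^{1/2}[f]_\sigma\le\Lambda^{1/2}\|F\|_2[f]_\sigma .\qedhere
\]
\end{proof}

With $Z$ as in \eqref{eq:Z}, define $\nn(u)=\int V^{1/2}gZ\in\R^N$. It is continuous in $u$, because $u\mapsto Z$ is linear and $[Z]_\sigma\le[u]_s$ by \eqref{eq:ch2}.

\begin{lemma}\label{lem:poles}
There is a M\"obius image $v$ of $u$ with $\mm(v)=\nn(v)=0$.
\end{lemma}
\begin{proof}
Identify $\R^N\cup\{\infty\}$ with $\Sp^N$, so that $SO(N)\subset SO(N+1)$ acts by linear rotations. For $k\in SO(N+1)$ and $y\in\R^N$, put $u_{k,y}(x)=u(k(x+y))$. This family of minimizers is weakly continuous and has constant norm, so it is continuous in $\cD^s$.

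For $A\in SO(N)$ we have $u_{kA,A^{-1}y}=u_{k,y}\circ A$ and $\mm(v\circ A)=A^{-1}\mm(v)$, and likewise for $\nn$. Thus $(\mm,\nn)(u_{k,y})$ defines a section of $\pi^*(T\Sp^N\oplus T\Sp^N)$ over the total space of
\[
\pi:\ T\Sp^N=SO(N+1)\times_{SO(N)}\R^N\longrightarrow\Sp^N .
\]
For every normalized minimizer $v$, formulas \eqref{eq:V}, \eqref{eq:ch2} and \eqref{eq:bb} give
\[
\int V_v|W_v|^2\le\frac{N(N-1)}{N-2}\sym{\frac1M}=\frac{N-1}{N-2}\,E(v,C_sv).
\]
Hence $\int V_v|W_v|^2-E(v,C_sv)\le\frac1{N-1}\int V_v|W_v|^2\le\frac1{N-1}E(u)$. By \eqref{eq:far}, there is $R$ such that $y\cdot\mm(u_{k,y})<0$ for $|y|=R$ and all $k$.

Let $\Xi$ be a vector field on $\Sp^N$ with nondegenerate zeros. The linear homotopy from $(\mm,\nn)$ to $(-y,\Xi\circ\pi)$ has no zero on the boundary of the disc bundle $\{|y|\le R\}$. Since $N$ is even, the algebraic number of zeros of the latter section is $\pm\chi(\Sp^N)=\pm2$. So $(\mm,\nn)$ has a zero.
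\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and \eqref{eq:1d}]
Replace $u$ by the image given by Lemma~\ref{lem:poles}. By Lemma~\ref{lem:second}, the first condition in \eqref{eq:crit} holds with $\kappa=2^{-1+2/N}(N-1)<\frac59(N-1)$. Then $\kappa\frac{b+1}{b-1}<\frac59(N+2)$, and for $N\ge18$,
\[
L_*=N(N-3)-1>(N+1)\Big(1+\frac59(N+2)\Big).
\]
By Proposition~\ref{prop:high} and \eqref{eq:stable}, this image is radial. Conversely, every M\"obius image of an extremal is an extremal.

An inversion centered at $y\ne0$ maps the spheres $|x|=r$, $r\ne|y|$, to spheres with pairwise distinct centers. The image of an extremal that is radial about $0$ has a nonzero normal gradient on more than one of them, so it is not radial.

Finally, for radial $u$ write $\nabla u=r^{\sigma-N/2}v(\log r)\omega$. Then $\|\nabla u\|_q^q=|\Sp^{N-1}|\int|v|^q$ and $[u]_s^2=|\Sp^{N-1}|\int\Theta_{\sigma,1}|\hat v|^2$. For $s=m$ we have $\Theta_{\sigma,1}=\prod_{j=1}^{m-1}(\xi^2+(h+2j)^2)$, which gives \eqref{eq:1d}.
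\end{proof}

\section{Above the conformal order}
We prove Theorem~\ref{thm:real}(iii), which contains Theorem~\ref{thm:main}(c). Here $N\ge3$, $-1<h<0$ and $q>N$. Suppose that a minimizer $u$ is radial about the origin, and put $\rho=|\nabla u|$. We shall see that a Kelvin transform with a distant pole does better than $u$.

\begin{lemma}\label{lem:decay}
The profile of $u$ is monotone, and $\int|x|^2\rho^q<\infty$.
\end{lemma}
\begin{proof}
Let $I=(-\Delta)^{-\sigma}$. It preserves the fields of the form $f(r)\omega$, and these are gradients. On such fields it acts by a kernel proportional to
\[
\int_{\Sp^{N-1}}|re_1-r'\omega|^{2\sigma-N}\omega_1\,d\omega>0 .
\]
By duality they satisfy $\int F\cdot IF\le S^{-1}\|F\|_{q'}^2$. For $F=V\nabla u$, \eqref{eq:EL} gives $IF=\nabla u$, and equality holds. If $f$ changed sign, replacing it by $|f|$ would strictly increase the left-hand side. So $u$ is monotone.

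Let $\chi_n=\min\{|x|^{2/q},n\}$. Then $\chi_n(x)/\chi_n(y)\le1+(|x|/|y|)^{2/q}$. As $2/q<N/q$, the Stein--Weiss inequality \cite{SW} states that $\||x|^\beta If\|_q\le c\||x|^\beta f\|_{q'}$ for $\beta=0$ and $\beta=2/q$. Hence $\|\chi_nIf\|_q\le c\|\chi_nf\|_{q'}$ uniformly in $n$. Since $\rho\le I(\rho^{q-1})$,
\[
\|\chi_n\rho\|_q\le cR^{2/q}\|\rho\|_q^{q-1}+c\|\rho1_{\{r>R\}}\|_q^{q-2}\|\chi_n\rho\|_q .
\]
Choose $R$ so large that the last term can be absorbed, and let $n\to\infty$.
\end{proof}

For $v\in C_c^\infty(\R^N\setminus\{0\})$, let $v^*(x)=|x|^{-2h}v(x/|x|^2)$. In \eqref{eq:mellin} this transformation reflects the variable $\log r$. Hence $[v^*]_s=[v]_s$ and, as $q(1+h)=N$, also $\|\nabla v^*\|_q=\|\nabla v+2hv\,\omega/r\|_q$. We use density, translation invariance and Hardy's inequality
\begin{equation}\label{eq:hardy}
\Big\|\frac{v-v(0)}r\Big\|_q\le\frac q{q-N}\|\nabla v\|_q
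\end{equation}
to conclude that, for every $y\in\R^N$,
\[
S\,\Big\|\nabla u+2h\big(u-u(y)\big)\frac{x-y}{|x-y|^2}\Big\|_q^2\le[u]_s^2=S\|\nabla u\|_q^2 .
\]
By convexity of $|\cdot|^q$, and because $h<0$,
\[
\int V\big(u-u(y)\big)\nabla u\cdot\frac{x-y}{|x-y|^2}\,dx\ge0 .
\]
By Lemma~\ref{lem:decay} we may assume $\nabla u=-\rho\omega$. Averaging over $|y|=R$ gives
\begin{equation}\label{eq:inout}
\int_{r<R}\rho^{q-1}\big(u-u(R)\big)\eta_R\,dx\le\int_{r>R}\rho^{q-1}\big(u(R)-u\big)\eta_R\,dx,
\end{equation}
where $\eta_R(r)$ is the radial derivative of the mean of $\log|x-y|$ over $|y|=R$. We have
\[
\frac{(N-2)\,r}{N(r+R)^2}\le\eta_R(r)\le\frac1r .
\]
The lower bound follows from $\Delta\log|x-y|=(N-2)|x-y|^{-2}$ and the divergence theorem. The upper bound follows from the superharmonicity of $|x-y|^{-1}$ in $y$.

Since $u$ is nonincreasing and not constant, the left-hand side of \eqref{eq:inout} is at least $cR^{-2}$ for large $R$, with $c>0$. By H\"older's inequality and \eqref{eq:hardy} applied to $(u(R)-u)1_{\{r>R\}}$, the right-hand side is at most $\frac q{q-N}\int_{r>R}\rho^q$. This is $o(R^{-2})$ by Lemma~\ref{lem:decay}, a contradiction.\qed

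\appendix
\section{Two elementary estimates}
\subsection*{The second bound in \eqref{eq:ratio}}
By continuity we may assume $\nu>s$. For $\operatorname{Re}\zeta>0$, Binet's first formula and the duplication formula give
\[
2\left|\frac{\Gamma(\frac{\zeta+1}2)}{\Gamma(\frac\zeta2)}\right|^2=|\zeta|e^{-\delta(\zeta)},\qquad
\delta(\zeta)=\operatorname{Re}\int_0^\infty e^{-\zeta t}\varphi(t)\,dt,\qquad
\varphi(t)=\frac{\tanh\frac t2}t=\sum_{k\ge1\text{ odd}}\frac4{t^2+k^2\pi^2}.
\]
Each term of the series contributes to $\delta$ a bounded harmonic function with positive values on the imaginary axis. Hence $\delta\ge0$. Moreover $\varphi(0)=\frac12$, $\varphi'(0)=0$, and termwise integration gives
\[
\int_0^\infty|\varphi''|\le\frac{3\sqrt3}{\pi^3}\sum_{k\ge1\text{ odd}}k^{-3}<\frac14 .
\]
Two integrations by parts therefore yield $\big|4|\zeta|^2\delta(\zeta)-2\operatorname{Re}\zeta\big|\le1$.

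Let $\zeta_\pm=\nu\pm s+i\xi$. By \eqref{eq:mellin}, $\cR_\ell=\Pi\,e^{\delta(\zeta_-)-\delta(\zeta_+)}$. Since $\delta\ge0$ and $|\zeta_-|\le|\zeta_+|$,
\[
4|\zeta_+|^2\big(\delta(\zeta_+)-\delta(\zeta_-)\big)\le4|\zeta_+|^2\delta(\zeta_+)-4|\zeta_-|^2\delta(\zeta_-)\le4s+2 .
\]
As $|\zeta_+|^2=M+2s\ell\ge M$, we conclude that $\cR_\ell\ge\Pi\big(1-(s+\frac12)/M\big)$.

\subsection*{Inequality \eqref{eq:num}}
Let $N\ge18$ and $\frac{10}N\le h\le\frac N4$. Then $b-1\ge\frac{3N}4-2>\frac{N+1}2$, so the right-hand side of \eqref{eq:num} is less than $N^2+3N+6$. On the other side,
\[
L=(N-2h)\Big(N-h-\frac32\Big)-\frac12,\qquad 2L-4s^2=(N-2h)(N-3)-1 .
\]
After multiplication by $1+h$, their second derivatives in $h$ are $12h-6N+10<0$ and $-4(N-3)<0$. Thus $(1+h)L_*$ is concave, and it suffices to check the two endpoints. At $h=\frac{10}N$,
\[
(1+h)L_*>\Big(1+\frac{10}N\Big)(N^2-3N-21)>N^2+7N-63>N^2+3N+6 .
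\]
At $h=\frac N4$, we have $(1+h)L_*>5\big(\frac38N(N-2)-1\big)>N^2+3N+6$.

\end{document}
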